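\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}

\title{The limits of consistency for halfspace depth-based classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paindaveine and Van Bever used statistical depth to define affine-invariant nearest-neighbor classifiers. They proved consistency under almost everywhere continuous densities and left universal consistency open. We show that, for halfspace depth, universal consistency fails. In every dimension $d\ge2$, and for every admissible choice of the number of neighbors, a Baire-generic distribution has Bayes risk zero while the misclassification probability has limit superior one. Absolute continuity does not rescue the classifier either: for $d\ge5$, it is inconsistent under a density that belongs to $L^p$ for all $p<d-3$. On the other hand, it is consistent under every density that is locally in $L^p$ for some $p>d+1$, without any continuity or moment assumption. Consistency is thus governed by an integrability exponent equal to $d+O(1)$. Finally, voting in the central half of the neighborhoods gives an affine-invariant classifier that is strongly consistent under all densities.

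\medskip\noindent\emph{Keywords:} affine-invariance; halfspace depth; maximal inequalities; nearest neighbors; universal consistency.
\end{abstract}

\section{Introduction}

We consider binary classification from independent copies $(X_i,Y_i)$, $i=1,\dots,n$, of a random vector $(X,Y)$ with distribution $Q$ on $\R^d\times\{0,1\}$. Write $P$ for the distribution of $X$ and put $\eta(x)=\Prob[Y=1\mid X=x]$. No classifier errs with probability smaller than the Bayes risk $L^*(Q)=E[\min(\eta(X),1-\eta(X))]$. An empirical classifier $\hat m^{(n)}$ is \emph{consistent} under $Q$ if
\[
L_n(Q):=\Prob[\hat m^{(n)}(X)\ne Y]\to L^*(Q).
\]
It is \emph{strongly consistent} if the misclassification probability given the sample converges to $L^*(Q)$ almost surely, and \emph{universally consistent} if it is consistent under every $Q$. Stone \cite{Stone} proved universal consistency of the Euclidean $k$-nearest-neighbor ($k$NN) rule whenever $k=k_n\in\{1,\dots,n\}$ satisfies
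\begin{equation}\label{kn}
k_n\to\infty\qquad\text{and}\qquad k_n/n\to0 .
\end{equation}

The Euclidean rule depends on the coordinate system, and statistical depth is a natural way to remove this dependence. The consistency results for the max-depth classifiers of Ghosh and Chaudhuri \cite{GC} and the DD-classifiers of Li, Cuesta-Albertos and Liu \cite{Li} essentially require ellipticity. Paindaveine and Van Bever \cite{PVB} escaped this restriction by symmetrizing the sample about the point to be classified and letting the $k$ deepest observations vote. Their rule is implemented in the package of Pokotylo, Mozharovskyi and Dyckerhoff \cite{ddalpha}; for other combinations of depth and nearest neighbors, see \cite{HRS,VH}. It is shown in \cite{PVB} that the rule is consistent when both populations have almost everywhere continuous densities. Section~3.2 of that paper asks whether the key condition in Stone's theorem holds, which would give universal consistency.

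The available theory does not decide this. Biau \textit{et al.} \cite{Biau} treat another affine-invariant rule, assuming a density and an almost everywhere continuous $\eta$. Hatko \cite{Hatko} allows random norms, but they are uniformly equivalent and independent of the sample. C\'erou and Guyader \cite{CG} and Pestov \cite{Pestov} give inconsistency results for fixed metrics that are infinite-dimensional in the sense of Nagata. Depth-based neighborhoods, in contrast, are convex subsets of $\R^d$ whose shape depends on the query point and on the whole sample.

In this paper we settle the question for the halfspace depth of Tukey \cite{Tukey75}. The answer is negative for every $d\ge2$: for a generic distribution, the classifier is wrong with probability tending to one along a subsequence, although $Y$ is a function of $X$ (Theorem~\ref{generic}). One might hope that only singular distributions are responsible. This is false too, at least for $d\ge5$, so the continuity assumption of \cite{PVB} cannot simply be deleted (Theorem~\ref{density}). It can, however, be replaced by local integrability of order $p>d+1$ (Theorem~\ref{positive}), and the counterexample shows that $d+1$ cannot be lowered below $d-3$. Under a density, the failure is caused by the outer part of the neighborhoods, and discarding that part repairs it (Theorem~\ref{half}).

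The paper is organized as follows. Section~\ref{sec2} expresses the depth-based neighbors in terms of slabs. Section~\ref{sec3} defines the classifier, gives a distribution-free concentration inequality for it, and states the inconsistency and consistency results. Section~\ref{sec4} lists what remains open. All proofs are in the Appendix.

\section{Depth-based neighbors}\label{sec2}

We first rewrite symmetrized halfspace depth, and then describe the resulting neighborhoods.

\subsection{Halfspace depth and slabs}

The halfspace depth of $y$ with respect to $P$ is $D_H(y,P)=\inf_uP[\{z:u'(z-y)\ge0\}]$. Here and below, $u$ ranges over unit vectors. Let $P_x$ be the average of $P$ and its reflection about $x$. For a finite measure $\nu$, put
\[
S(x,u,w)=\{z:|u'(z-x)|<w\},\qquad
\rho_\nu(x,y)=\sup_u\nu\bigl[S(x,u,|u'(y-x)|)\bigr].
\]
We call $S(x,u,w)$ the \emph{slab} with center $x$, normal $u$ and half-width $w$. If $w=u'(y-x)>0$, the halfspace $\{u'(z-y)\ge0\}$ has $P_x$-probability $\frac12(1-P[S(x,u,w)])$. If $w\le0$, it has $P_x$-probability at least $\frac12$. Hence
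\begin{equation}\label{slab}
D_H(y,P_x)=\tfrac12\bigl(1-\rho_P(x,y)\bigr)\qquad\text{for }y\ne x .
\end{equation}
So $y$ is close to $x$ when every slab centered at $x$ with $y$ on its boundary is light. Since slabs are unbounded, mass lying far from $x$ affects which points are close to $x$.

\subsection{Depth-based neighborhoods}

Let $P^{(n)}$ be the empirical distribution of $X_1,\dots,X_n$. Following \cite{PVB}, the \emph{neighbors} of $x$ are the $k_n$ observations with the largest values of $D_H(X_i,P^{(n)}_x)$, together with all observations tied with them.

It is convenient to describe the neighbors through open sets. Let $w_j(x,u)$ be the $j$th smallest of the numbers $|u'(X_i-x)|$, with $w_{n+1}=\infty$, and define the \emph{regions}
\[
O_j(x)=\bigcap_uS\bigl(x,u,w_j(x,u)\bigr)=x+C_j(x),\qquad j=1,\dots,n+1 .
\]
They are open, convex, symmetric about $x$, affine-equivariant and increasing in $j$. A region is \emph{saturated} if no region with a larger index contains the same observations. Let $V_n(x)$ be the smallest saturated region that contains at least $k_n$ observations. If $P$ gives no mass to hyperplanes, the neighbors of $x$ are almost surely the observations in $V_n(x)$ (Lemma~\ref{neigh}).

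Regions with different centers can be compared. Since $|w_j(x,u)-w_j(y,u)|\le|u'(y-x)|$, we have, for $j\le n$ and $0<\delta<1$,
\begin{equation}\label{macbeath}
y\in x+(1-\delta)C_j(x)\quad\Longrightarrow\quad \delta C_j(x)\subset C_j(y)\subset2C_j(x).
\end{equation}
This is an analogue of the overlap property of Macbeath regions in Ewald, Larman and Rogers \cite{ELR}. It degenerates as $y$ approaches the boundary, and that is where the counterexamples put their misleading observations.

\section{Depth-based $k$NN classifiers}\label{sec3}

From now on, $(k_n)$ is an arbitrary sequence satisfying \eqref{kn}.

\subsection{Definition and basic properties}

Let $\hat\eta^{(n)}(x)$ be the average of the $Y_i$ over the neighbors of $x$. The classifier is
\[
\hat m^{(n)}(x)=\mathbb I[\hat\eta^{(n)}(x)>1/2],
\]
and $L_n(Q)$ refers to this rule. None of our results depends on how a tied vote is resolved. For a set $V$, write $\eta[V]=\Prob[Y=1\mid X\in V]$, with $\eta[V]=0$ if $P[V]=0$.

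Although the shape of $V_n(x)$ depends on all observations, the vote behaves as if the region had been fixed in advance.

\begin{proposition}\label{conc}
If $P$ gives no mass to hyperplanes, then for all $x$, $n$ and $\varepsilon>0$,
\[
\Prob\bigl[\,|\hat\eta^{(n)}(x)-\eta[V_n(x)]|>\varepsilon\bigr]\le\frac{2e^{-2k_n\varepsilon^2}}{1-e^{-2\varepsilon^2}} .
\]
\end{proposition}

The reason is that moving the observations inside a region does not change that region. The argument is in the spirit of statistically equivalent blocks \cite{Tukey47} and of stopping sets \cite{Zuyev}. It shows that consistency is only a question of bias, that is, of whether the regions differentiate integrals.

\subsection{Inconsistency results}

Stone's theorem (\cite{Stone}, Theorem~1; \cite{DGL}, Theorem~6.3) concerns local averages with nonnegative weights $W_{ni}(X)$ that sum to one and do not depend on the labels. It gives consistency under a distribution for which the following conditions hold:
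\begin{itemize}
\item[(i)] for some $c$, $E[\sum_iW_{ni}(X)g(X_i)]\le cE[g(X)]$ for all $n$ and all measurable $g\ge0$;
\item[(ii)] $E[\sum_iW_{ni}(X)\mathbb I[\|X_i-X\|>\varepsilon]]\to0$ for all $\varepsilon>0$;
\item[(iii)] $E[\max_iW_{ni}(X)]\to0$.
\end{itemize}
The question in \cite{PVB} is about (i). We equip the distributions on $\R^d\times\{0,1\}$ with the weak topology, which makes them a Polish space.

\begin{theorem}\label{generic}
Let $d\ge2$. There is a dense $G_\delta$ set of distributions $Q$ for which $P$ gives no mass to hyperplanes,
\[
L^*(Q)=0\qquad\text{and}\qquad\limsup_{n\to\infty}L_n(Q)=1 .
\]
Condition \textup{(i)} fails for each of them.
\end{theorem}

For $d=1$ the classifier is the ordinary $k$NN rule, so the restriction on $d$ is necessary. The second result is harder, because a density leaves little freedom at small scales.

\begin{theorem}\label{density}
Let $d\ge5$. There is $c_d>0$, depending only on $d$, such that for every $\varepsilon>0$ some distribution $Q$ has the following properties:
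\begin{itemize}
\item[\textup{(a)}] given $Y=0$, $X$ is uniform on $[0,1]^d$;
\item[\textup{(b)}] given $Y=1$, $X$ has a density that belongs to $L^p(\R^d)$ for all $1\le p<d-3$;
\item[\textup{(c)}] $L^*(Q)\le\Prob[Y=1]\le\varepsilon$, whereas $\limsup_{n\to\infty}L_n(Q)\ge c_d$.
\end{itemize}
\end{theorem}

Both proofs place a little mass far away, so that only finitely many slab directions matter. Neighborhoods are then steered so that many different query points reach the same small cluster of the wrong class. In Theorem~\ref{generic} they form a hyperbolic staircase of rectangles, as in Saks's counterexample to strong differentiation. In Theorem~\ref{density} they form bushes of needles, as in examples of Nikodym type; see \cite{Guzman} for both. Misleading a rule by clusters of summable mass is also the mechanism in \cite{CG,Pestov}. The difficulty here is that the neighborhoods cannot be chosen. They must be produced by the distribution, and a slab that steers one neighborhood crosses many others.

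\subsection{Consistency results}

\begin{theorem}\label{positive}
Assume that $X$ has a density $f$, and that $P$-almost every point has a neighborhood on which $f^p$ is integrable for some $p>d+1$. Then $\int|\hat\eta^{(n)}-\eta|\,dP\to0$ in probability, and the classifier is consistent. If $k_n/\log n\to\infty$, the convergence is almost sure and the classifier is strongly consistent.
\end{theorem}

An almost everywhere continuous density is bounded near almost every point. Theorem~\ref{positive} therefore contains the halfspace case of Theorem~3.1 in \cite{PVB}. It also covers all bounded densities, whatever the tails and whatever the measurable function $\eta$. Let $p_d$ be the infimum of the $p\ge1$ such that the classifier is consistent whenever $f\in L^p(\R^d)$. Theorems~\ref{density} and~\ref{positive} give
\[
d-3\le p_d\le d+1\qquad(d\ge5).
\]
In particular, no finite exponent suffices in all dimensions.

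The integrability condition is needed only near the boundary of the regions. Call $x+\frac12C_j(x)$ the \emph{core} of $O_j(x)$. Let $\tilde m^{(n)}(x)$ be the majority vote in the core of the smallest saturated region whose core contains at least $k_n$ observations. This classifier is affine-invariant.

\begin{theorem}\label{half}
If $k_n/\log n\to\infty$, then $\tilde m^{(n)}$ is strongly consistent whenever $X$ has a density.
\end{theorem}

\section{Final comments}\label{sec4}

Three questions are not answered here. First, we do not know whether $\hat m^{(n)}$ is consistent under all densities when $d\in\{2,3,4\}$. Our construction needs $d\ge5$ in order to have enough slab directions. Second, the exact value of $p_d$ is unknown. Third, the proofs rest on \eqref{slab}, so they say nothing about other depths, such as simplicial depth.

The counterexamples are irregular at arbitrarily small scales, and they do not contradict the good performance reported in \cite{PVB} for standard models. They show that letting the neighborhoods adapt to the data through halfspace depth costs the distribution-free guarantee of the Euclidean rule.

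\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}

We write $B(x,r)$ for an open ball and $\vol$ for Lebesgue measure. Slabs form a Vapnik--Chervonenkis class. Hence $\Delta_n=\sup_S|P^{(n)}[S]-P[S]|$, with the supremum over slabs, satisfies
\begin{equation}\label{vc}
\Delta_n\to0\ \text{ almost surely},\qquad E[\Delta_n]\le Cn^{-1/2},
\end{equation}
with $C$ depending only on $d$; see \cite{VW}, Sections~2.4, 2.6 and~2.14. We begin with three lemmas on the regions.

\begin{lemma}\label{neigh}
Let $P$ give no mass to hyperplanes and fix $x$. Almost surely, $X_i\in O_j(x)$ if and only if $n\rho_{P^{(n)}}(x,X_i)\le j-2$. In particular, the neighbors of $x$ are the observations in $V_n(x)$.
\end{lemma}

\begin{proof}
Put $Z_l=X_l-x$. By definition, $X_i\in O_j(x)$ if and only if
\[
\max_u\#\{l\ne i:|u'Z_l|\le|u'Z_i|\}\le j-2 .
\]
With a strict inequality inside the braces, this maximum would be $n\rho_{P^{(n)}}(x,X_i)$. Almost surely, any $d$ or fewer of the $Z_l$ are linearly independent, and no $d+1$ of the $\pm Z_l$ with distinct indices lie on a hyperplane. For each $u$, the vector $Z_i$ and the vectors tied with it are therefore linearly independent. A small change of $u$ then breaks all these ties in favor of $|u'Z_l|<|u'Z_i|$, so the two maxima agree. The last claim follows from \eqref{slab}.
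\end{proof}

\begin{lemma}\label{markov}
Fix $x$ and a nonempty $I\subset\{1,\dots,n\}$. There is a set $V_I$, depending only on $x$ and $(X_l)_{l\notin I}$, with the following property. The event $E_I=\{X_i\in V_I\text{ for all }i\in I\}$ occurs if and only if some region contains exactly the observations indexed by $I$, and $V_I$ is then the saturated region that does so.
\end{lemma}

\begin{proof}
For $|I|<j\le n+1$, let $w^I_j(u)$ be the $(j-|I|)$th smallest of the numbers $|u'(X_l-x)|$, $l\notin I$, with $w^I_{n+1}=\infty$. Put $O^I_j=\bigcap_uS(x,u,w^I_j(u))$. Suppose that all $X_i$, $i\in I$, lie in $O^I_j$, or that they all lie in $O_j(x)$. In either case $w_j(x,u)=w^I_j(u)$ for all $u$, so $O_j(x)=O^I_j$.

Let $V_I=O^I_{j_0}$, where $j_0$ is the largest $j$ such that $O^I_j$ contains no $X_l$, $l\notin I$. The index $j=|I|+1$ always qualifies. On $E_I$ we have $V_I=O_{j_0}(x)$, and this region contains exactly the observations indexed by $I$. Conversely, if $O_j(x)$ contains exactly these observations, then $O_j(x)=O^I_j$. Thus $j\le j_0$ and $E_I$ occurs.
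\end{proof}

\begin{proof}[Proof of Proposition~\ref{conc}]
Given the observations outside $I$ and the event $E_I$, the labels $Y_i$, $i\in I$, are independent Bernoulli variables with mean $\eta[V_I]$. By Hoeffding's inequality, the probability that $E_I$ occurs and their average is more than $\varepsilon$ away from $\eta[V_I]$ is at most $2e^{-2|I|\varepsilon^2}\Prob[E_I]$. Since regions are nested, the events $E_I$ with a given value of $|I|$ are disjoint. Sum over all $I$ with $|I|\ge k_n$ and use Lemma~\ref{neigh}.
\end{proof}

\begin{lemma}\label{shrink}
Let $P$ give no mass to hyperplanes and let $x$ be in its support. Almost surely, the diameters of $V_n(x)$ and of the region used by $\tilde m^{(n)}(x)$ tend to zero.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $c=P[B(x,\varepsilon)]$. By compactness of the sphere, there is $\delta>0$ with $\sup_uP[S(x,u,\delta)]<c/4$. Take $j=\lfloor cn/2\rfloor$. By \eqref{vc} and the law of large numbers, eventually $\delta\le w_j(x,u)<\varepsilon$ for all $u$, so that
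\[
B(x,\delta)\subset O_j(x)\subset B(x,\varepsilon).
\]
Choose $\varepsilon'<\delta$ with $P[B(x,\delta)\setminus B(x,\varepsilon')]>0$. The same argument gives $\delta'>0$ and, eventually, a region $O'$ between $B(x,\delta')$ and $B(x,\varepsilon')$. Eventually the core of $O'$ contains $k_n$ observations, and $O_j(x)$ contains an observation outside $O'$. The saturated region with the same observations as $O'$ is then contained in $O_j(x)$, and it contains both regions in the statement.
\end{proof}

The next lemma is the common tool for the two counterexamples. An \emph{anchor system} consists of numbers $0<a\le b$, a finite set $U$ of unit vectors, identified with their opposites, and a finite measure $\alpha$ with compact support in $\R^d\setminus\{0\}$, such that:
\begin{itemize}
\item for $u\in U$, $\alpha[u^\perp]=b$, and this mass is carried by a $(d-2)$-dimensional affine subspace $F_u\subset u^\perp$ that avoids the origin;
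\item for every other unit vector $u$, $\alpha[u^\perp]\le b-a$.
\end{itemize}
Let $\alpha_R$ be the measure of $r\xi+e$ when, independently, $\xi$ has measure $\alpha$, $r$ is uniform on $[R,R+\sqrt R]$, and $e$ is uniform on $B(0,R^{-1/(4d)})$. It has compact support and the same mass as $\alpha$. Its density is $O(R^{-1/4})$ as $R\to\infty$.

Let $\nu=\nu_0+\nu_1$ be a sum of absolutely continuous measures with compact support, such that $\nu+\alpha$ has mass in $[1,2]$. Give label $0$ to $\nu_0$ and label $1$ to $\nu_1+\alpha_R$, and let $Q_R$ be the normalized result. Fix $n$ and $\gamma>0$, and put $\beta=k_n/n$. We say that $x$ is \emph{trapped by label $l$} if there are $t\ge0$, a compact set $A$, and finitely many slabs $S_i$ centered at $x$, with normals spanning $\R^d$, such that:
\begin{itemize}
\item[(T1)] for $y\in A$, the mass $\nu[S(x,u,|u'(y-x)|)]$ is at most $a$ for all $u$, and at most $t$ for $u\in U$;
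\item[(T2)] $\nu[S_i]\ge t+\gamma$ if the normal of $S_i$ is in $U$, and $\nu[S_i]\ge b+t+\gamma$ otherwise;
\item[(T3)] $\nu_l[A]\ge4\beta$ and $\nu_{1-l}[\bigcap_iS_i]\le\beta/8$.
\end{itemize}

\begin{lemma}\label{trap}
If $x$ is trapped by label $l$, then, under $Q_R$,
\[
\liminf_{R\to\infty}\Prob[\hat m^{(n)}(x)=l]\ge1-\frac6{k_n}-\frac C{\gamma\sqrt n},
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $R\to\infty$ along a sequence, with $u_R\to u$ and $y_R\to y\in A$. If $r\xi+e$ lies in $S(x,u_R,|u_R'(y_R-x)|)$, then $u_R'\xi=O(1/R)$. The $\alpha_R$-mass of this slab thus has limit superior at most $\alpha[u^\perp]$. Its $\nu$-mass converges, by absolute continuity. By (T1) and compactness, for large $R$,
\begin{equation}\label{up}
\rho_{\nu+\alpha_R}(x,y)\le b+t+\gamma/4\qquad\text{for all }y\in A .
\end{equation}

Next, suppose that $S_i$ has normal $u\in U$. Replace $u$ by the normal $u_R\to u$ of the hyperplane through $F_u$ and $x/R$. For $\xi\in F_u$,
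\[
u_R'(r\xi+e-x)=(r/R-1)u_R'x+u_R'e\to0
\]
uniformly. The tilted slab therefore has $\alpha_R$-mass at least $b$ for large $R$. Leave the other slabs unchanged, and let $B_R$ be the intersection of all of them. A point outside $B_R$ lies outside one of these slabs, so (T2) gives, for large $R$,
\begin{equation}\label{low}
\rho_{\nu+\alpha_R}(x,y)\ge b+t+3\gamma/4\qquad\text{for all }y\notin B_R .
\end{equation}
The sets $B_R$ are eventually uniformly bounded, so they miss the support of $\alpha_R$. Also $\nu_{1-l}[B_R]\le\beta/4$ for large $R$.

By Chebyshev's inequality, with probability at least $1-6/k_n$, the set $A$ contains at least $k_n$ observations and $B_R$ contains fewer than $k_n/2$ observations with label $1-l$. If moreover $\Delta_n<\gamma/8$, then \eqref{up} and \eqref{low} force all neighbors of $x$ to lie in $B_R$. Label $l$ then has a strict majority. We conclude with \eqref{vc}.
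\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
We first show that, for any $\varepsilon>0$ and $n_0$, the distributions with absolutely continuous $P$ and with $L_n(Q)>1-\varepsilon$ for some $n\ge n_0$ are dense. Every distribution is a weak limit, as $q\to\infty$, of measures
\begin{equation}\label{atomic}
\frac1q\sum_{s=1}^q\delta_{(p_s,l_s)},
\end{equation}
where no $d+1$ of the $p_s$ lie on a hyperplane, and the $p_s$ have distinct first coordinates and distinct second coordinates. We construct a distribution whose Prokhorov distance to \eqref{atomic} tends to $0$, and whose error tends to $1$, as $q\to\infty$.

Take $a=b=d/q$ and $U=\{e_1,e_2\}$. Let $\alpha$ spread mass $a$ uniformly on a unit cube in each of the flats $\{\xi_1=0,\xi_2=1\}$ and $\{\xi_1=1,\xi_2=0\}$. For $d=2$ these are two atoms. This is an anchor system.

Define a weighted configuration in the plane spanned by $e_1,e_2$, with levels $i=1,\dots,q$. Put $M_i=2^{i-1}$, $c_1=1$ and $c_{i+1}=5^{M_i+1}c_i$. Level $i$ consists of:
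\begin{itemize}
\item a \emph{wall} of weight $1$ at $(c_i,c_i)$, with label $1$;
\item a \emph{target} of weight $64$ at $(2c_i,2c_i)$, with label $1$;
\item \emph{test points} of weight $1$ at $(5^jc_i,5^{j'}c_i)$, with label $0$, where $j,j'\ge1$ and $j+j'=M_i+1$.
\end{itemize}
The total weight is $\Gamma=2^q-1+65q$, and the test points carry a proportion $1-65q/\Gamma$ of it.

For large $n$, choose an integer $g$ such that $v=1/(qg^2\Gamma)\in[\beta/16,\beta/8]$. Near each $p_s$, put a copy of the configuration, scaled by $\varepsilon_2$, at each node of a $g\times g$ grid with steps $\varepsilon_1e_1$ and $\varepsilon_1e_2$. Exchange the labels when $l_s=1$. Replace each point by a uniform distribution on a closed ball of radius $\varepsilon_3$, with mass $v$ per unit weight. The numbers $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are chosen sufficiently small, in this order. This defines a probability measure $\nu$.

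Let $x$ lie in the ball of the test point $(x_1,x_2)=(5^jc_i,5^{j'}c_i)$ in one copy, and let $A$ be the target ball of that level and copy. We claim that $x$ is trapped by the label opposite to its own, with
\[
\gamma=gv,\qquad t=gv\bigl(64+\max(j,j')\bigr).
\]
By symmetry, assume $j\ge j'$. A slab with normal $e_1$ or $e_2$, on the scale of a copy, cuts the $g$ copies in one grid line identically and meets no others. Its mass is thus $gv$ times the weight it contains in one copy.

For $y\in A$, the slabs through $y$ with normals $e_1$ and $e_2$ contain weight at most $64+j$ and $64+j'$, respectively. A slab through $y$ with any normal is so thin that it meets at most $d$ of the $q$ grids, so it has mass at most $a$. This is (T1).

In the coordinates of the copy, let $S_1$ have normal $e_1$ and half-width $x_1-c_i/2$. Let $S_2$ have normal $e_2$ and half-width $2x_2$. The slab $S_1$ contains the wall, the target and $j$ test points of level $i$, and nothing from other levels. The slab $S_2$ contains the wall, the target and $j'$ test points of level $i$, together with all lower levels. The latter weigh at least $M_i-1\ge j-j'$. So both slabs have mass at least $t+\gamma$. Add slabs with normals $e_3,\dots,e_d$ that contain the support of $\nu$; they have mass $1\ge b+t+\gamma$. This is (T2). The only mass in $S_1\cap S_2$ with the label of $x$ is the ball containing $x$. Since $64v\ge4\beta$ and $v\le\beta/8$, (T3) holds.

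Now $\gamma\sqrt n\ge\sqrt{k_n/(16q\Gamma)}\to\infty$. By Lemma~\ref{trap} and Fatou's lemma, we can choose $n$ and then $R$ so that $L_n(Q_R)$ is at least $(1-65q/\Gamma)/(1+2a)-1/q$. Apart from a mass $O(a+q/\Gamma)$, the distribution $Q_R$ is an arbitrarily small displacement of \eqref{atomic}. This proves the density claim.

For fixed labels, the output of $\hat m^{(n)}$ is a semialgebraic function of $(x,X_1,\dots,X_n)$. It is therefore locally constant outside a closed Lebesgue-null set, and $L_n$ is weakly continuous at each $Q$ with absolutely continuous $P$. It follows that $\{Q:\sup_{n\ge i}L_n(Q)>1-1/i\}$ contains a dense open set for every $i$.

The set $\{Q:L^*(Q)<1/i\}$ is open, because $L^*(Q)$ is the infimum of $E|Y-\varphi(X)|$ over continuous $\varphi:\R^d\to[0,1]$. It is dense, because it contains the measures \eqref{atomic}. The set of $Q$ for which $\sup_HP[H]<1/i$, over all hyperplanes $H$, is dense too. It is open by tightness and the portmanteau theorem. Baire's theorem now gives the required $G_\delta$ set. On it, Stone's condition (ii) holds by Lemmas~\ref{neigh} and~\ref{shrink}, and (iii) holds because the weights are at most $1/k_n$. Hence (i) fails.
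\end{proof}

Theorem~\ref{density} follows by iterating the next lemma. For $h\ge0$, let $Q(h)$ be the normalization of the measure that gives label $0$ to Lebesgue measure on $[0,1]^d$ and label $1$ to $h(x)\,dx$.

\begin{lemma}\label{perturb}
Let $d\ge5$. There is $c_d>0$ with the following property. Let $1\le p<d-3$, $\mu>0$ and $n_0\ge1$, and let $h_0\ge0$ be bounded and compactly supported, with $\|h_0\|_1\le1/2$. Then there are $n\ge n_0$ and a bounded, compactly supported $h\ge0$ such that
\[
\|h\|_1+\|h\|_p\le\mu\qquad\text{and}\qquad L_n(Q(h_0+h))\ge c_d .
\]
\end{lemma}

\begin{proof}
Since $\mu$ is arbitrary, we may assume $\mu\le1/6$, and it suffices to obtain $h$ as a sum of three functions $g$ with $\int g\le\mu$ and $\int g^p\le\mu$. They will be the densities of \emph{anchors} $\alpha_R$, which select the relevant directions, of \emph{targets} $\nu^*$, which mislead the vote, and of \emph{combs} $\nu^c$, which make selected thin slabs heavy.

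\medskip\noindent\emph{Step 1: parameters.}
Put $m=d-4$ and write points as $(s,z,\zeta)\in\R\times\R^m\times\R^3$. Let $\nu_0$ be Lebesgue measure on $[0,1]^d$, and let $\bar\nu=\nu_0+h_0\,dx$. Choose $C_0\ge1$ with $\bar\nu[S(x,u,w)]\le C_0w$ for all slabs. Below, constants written as $C$ or hidden in $O(\cdot)$ depend on $d$ only, and not on the following parameters. These are chosen in the order listed:
\begin{itemize}
\item large integers $D$ and then $H_0$, depending only on $d$;
\item $\kappa$, a large multiple of $C_0$, and $\lambda$, a large multiple of $\kappa^3$, with factors depending only on $d$;
\item a small $\delta$ with $1/\delta$ an integer, and a large integer $G$;
\item a large integer $N$, then a large integer $K$, and finally $n$.
\end{itemize}
Set
\[
a=\frac\mu{dN},\qquad b=(d-1)a,\qquad M=\lceil\kappa/a\rceil,\qquad H=H_0M^2,
\]
and define $W>0$ by
\begin{equation}\label{W}
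\lambda\delta^mW^2M^{-m}=4\beta=4k_n/n .
\end{equation}
As $n\to\infty$, $W\to0$ and $W\sqrt n\to\infty$. We may thus assume $W$ to be as small as we wish in terms of all the other choices. We use the rescaled coordinates $\sigma=s/W$ and $Z=Mz$, in which $ds\,dz=WM^{-m}d\sigma\,dZ$.

\medskip\noindent\emph{Step 2: anchors.}
Fix $d-1$ disjoint compact subintervals of $(0,1)$, and draw $N$ independent uniform numbers $\tau$ from each. For every set $I$ of $d-1$ of these numbers, write
\[
\prod_{\tau\in I}(t-\tau)=t^{d-1}+c_1t^{d-2}+\dots+c_{d-1},
\]
and put $c(I)=(c_1,\dots,c_m)$ and $\psi_I=(c_{m+1},c_{m+2},c_{m+3})$. Call $I$ \emph{transversal} if it has one element in each subinterval.

For transversal $I$, the map from roots to coefficients is a diffeomorphism onto its image. Hence $c(I)$ has a density bounded below on some cube $c^*+[0,\varepsilon_*]^m$, which depends only on $d$. Moreover, given all but $r$ of the roots, $(c_1,\dots,c_r)$ has a bounded density. Indeed, Newton's identities reduce this to the first $r$ power sums. These determine the $r$ free roots, and their Jacobian is a multiple of a Vandermonde determinant that is bounded away from zero.

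Put $\theta_I=M(c(I)-c^*)/\varepsilon_*$, so that $\|\theta_I\|=O(M)$ for all $I$. Consider a cube of side $\delta$ in $[0,M]^m$, and put $\epsilon=\delta/M$. The number of transversal $I$ with $\theta_I$ in this cube has mean at least $N^{d-1}\epsilon^m/C$. Grouping pairs of sets by the number $j$ of common elements, its variance is at most
\[
C\sum_{j=1}^{d-1}N^{2(d-1)-j}\,\epsilon^{m}\,\epsilon^{\min(m,d-1-j)} .
\]
As $N\to\infty$, $N\epsilon$ has a positive limit. Since $d-1-m=3$, the mean is at least of order $N^3$, and the ratio of the variance to the squared mean tends to zero. The count therefore exceeds $GM^2$, which is of order $N^2$, with probability tending to one, uniformly in the cube.

Call the points $Z_0\in D\Z^m\cap[M/3,2M/3]^m$ \emph{columns}. Divide $Z_0+[-2,2]^m$ into cubes of side $\delta$. The column is \emph{good} if each of these cubes contains $\theta_I$ for at least $GM^2$ sets $I$. For large $N$, we can fix the numbers $\tau$ so that at least half of the columns are good and the $\tau$ are algebraically independent over $\mathbb Q$.

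Choose $\varepsilon>0$ with $|\varepsilon\psi_I'\zeta|\le\delta$ for all $I$ and all $\zeta\in[0,1]^3$, and define the linear forms
\[
\ell_I=\sigma-\theta_I'Z+\varepsilon\psi_I'\zeta .
\]
Then $\ell_I=(1,c_1,\dots,c_{d-1})\Phi$, where
\[
\Phi(s,z,\zeta)=\bigl(\sigma+M(c^*)'Z/\varepsilon_*,\ -MZ/\varepsilon_*,\ \varepsilon\zeta\bigr)
\]
is an invertible linear map that does not depend on $I$. Let $\alpha$ put mass $a$ at each of the points $\Phi^{-1}(\tau^{d-1},\dots,\tau,1)$, and spread mass $b$ uniformly on a unit cube in $\{s=1,\zeta_1=0\}$.

Any $d$ of the atoms are linearly independent, and none has $\zeta_1=0$. The hyperplane spanned by the atoms indexed by $I$ is $\{\ell_I=0\}$. The only hyperplane through the origin that receives mass from the cube is $\{\zeta_1=0\}$. We thus have an anchor system, in which $U$ consists of the normals of the forms $\ell_I$ and $\zeta_1$. Its mass is at most $\mu$, and the density of $\alpha_R$ is at most $1$ for large $R$.

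\medskip\noindent\emph{Step 3: targets.}
A \emph{site} is a point $(\sigma_0,Z_0)$, where $Z_0$ is a good column and
\[
\sigma_0=\tfrac12\|Z_0\|^2+Di+Hj,\qquad i\in\{1,\dots,M^2\},\quad j\in\Z .
\]
We call $i$ its \emph{layer} and $j$ its \emph{band}. The site is \emph{active} if $W\sigma_0\in[1/3,2/3]$. Local coordinates at a site are
\[
\tilde Z=Z-Z_0,\qquad\tilde\sigma=\sigma-\sigma_0-Z_0'\tilde Z .
\]
To each active site we associate three sets:
\begin{align*}
\text{the \emph{cell}:}&\quad|\tilde\sigma|\le5,\quad\|\tilde Z\|_\infty\le5,\quad\zeta\in[0,1]^3;\\
\text{the \emph{target}:}&\quad|\tilde\sigma|\le\delta,\quad\|\tilde Z\|_\infty\le\delta,\quad\zeta\in[0,1]^3;\\
\text{the \emph{test set}:}&\quad|\tilde\sigma|\le\tfrac14,\quad\tilde Z_1\in[1,2],\quad|\tilde Z_r|\le\tfrac14\ (r\ge2),\quad\zeta\in[\tfrac13,\tfrac23]^3 .
\end{align*}
The cells are disjoint subsets of $[0,1]^d$, and they have diameter $O(1/M)$ in $(s,z)$. There are at least $(M/D)^m/(CH_0W)$ active sites. So the test sets have total volume at least a constant $c'_d>0$ that depends only on $d$.

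Let $\nu^*$ have density $\lambda/\delta$ on the targets. Their total volume is at most $(2\delta)^{m+1}$, and $p<m+1$. For small $\delta$, the density and its $p$th power therefore have integral at most $\mu$. We also require $2^{m+1}\lambda\delta^m\le1$, so that each target has mass at most the volume of its cell.

Group the sites into classes according to $(Z_0,i,j\bmod G)$. There are $GM^2$ classes per good column. To each class, \emph{attach} one set $I$ for each $\delta$-cube of $Z_0+[-2,2]^m$, with $\theta_I$ in that cube. By Step 2, this can be done without using any $I$ twice. If $I$ is attached to the class of $(\sigma_0,Z_0)$, put $\phi=\sigma_0-\theta_I'Z_0$. Then
\begin{equation}\label{local}
\ell_I-\phi=\tilde\sigma-(\theta_I-Z_0)'\tilde Z+\varepsilon\psi_I'\zeta ,
\end{equation}
so $|\ell_I-\phi|\le2d\delta$ on the target. We call the two sets
\[
\{\ell_I\in\phi+[3d\delta,4d\delta]\}\qquad\text{and}\qquad\{\ell_I\in\phi-[3d\delta,4d\delta]\}
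\]
the \emph{barriers} of $I$ at this site. They lie on opposite sides of the target. The values of $\phi$ over the class form a coset of $GH\Z$.

\medskip\noindent\emph{Step 4: combs.}
Put $T_i=\kappa(2M^2-i)$. We construct $\nu^c$ so that, for every $I$:
\begin{itemize}
\item[(C1)] $\nu^c$ is carried by the barriers of $I$, if any, and by the set $\{\ell_I\in H/2+[-1,1]+H\Z\}$;
\item[(C2)] each barrier of $I$ at a site in layer $i$ has $\nu^c$-mass at most $WT_i/2$, with equality if the site is active.
\end{itemize}
The point of the construction is that the same small mass serves all $I$.

A \emph{comb} with base point $(z_0,\zeta_0)\in\R^{d-1}$ is a union of \emph{teeth}. These are cubes of side $\varepsilon_0$ in the coordinates $(\sigma,z,\zeta)$, centered at the points $(\sigma,z_0,\zeta_0)$ with $\sigma\in GH\Z$ and $|W\sigma|\le2$. Here $\varepsilon_0\le1/M$ is so small that each $\ell_I$ varies by at most $\delta$ on a tooth; it does not depend on $K$ or $W$. We use $4M^2K$ combs, and give each tooth a uniform mass $\kappa W/(2K)$. The total mass is at most $10\kappa/(GH_0)$, which is at most $\mu$ for large $G$. The combs will be disjoint, so the density is $\kappa/(2K\varepsilon_0^d)$, which is at most $1$ for large $K$.

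If $I$ is attached to a class in layer $i$, we ask that $(2M^2-i)K$ combs have their teeth in the upper barriers of $I$, and that equally many have their teeth in the lower barriers. For all other pairs of a comb and a set $I$, we ask that $\ell_I\in H/2+[-1,1]+H\Z$ on the teeth. For each comb, this prescribes $-M\theta_I'z_0+\varepsilon\psi_I'\zeta_0$ modulo $GH$, to within $\delta$, for all $I$ at once.

The last coordinates of the $\psi_I$ are, up to sign, distinct monomials in the $\tau$. They are therefore linearly independent over $\mathbb Q$. By Kronecker's theorem, varying the last coordinate of $\zeta_0$ gives a minimal flow on the corresponding torus. Hence there is $\Lambda$ such that, for each comb, every point of $\R^{d-1}$ is within distance $\Lambda$ of a base point that meets the prescription.

Take $4M^2K$ points in general position in $\R^{d-1}$ with positive $\zeta_1$-coordinates. Dilate them by a large factor, and choose such a base point within distance $\Lambda$ of each. Then no slab of half-width $10$ in $\R^{d-1}$ contains $d$ base points, and all base points have $\zeta_1\ge3$. These choices do not depend on $W$. Property (C1) and the upper bound in (C2) follow. For small $W$, each comb assigned to a barrier of an active site has a tooth in it, at $s=W\sigma_0+o(1)$. This gives equality in (C2).

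\medskip\noindent\emph{Step 5: masses of slabs.}
Put $\nu=\bar\nu+\nu^*+\nu^c$, with label $1$ on everything except $\nu_0$. For $w\le1$ and any interval $J$, we claim that
\begin{align}
\nu[S(x,u,w)]&\le CC_0(w+1/M)&&\text{for all }x,u,\label{b1}\\
\nu[S(x,u,w)]&\le CC_0w&&\text{for }x\in[0,1]^d\text{ and }u\text{ along the }\zeta_1\text{-axis},\label{b2}\\
(\bar\nu+\nu^*)[\ell_I\in J]&\le CC_0W(|J|+1)&&\text{for all }I.\label{b3}
\end{align}
For $\bar\nu$, these follow from the choice of $C_0$.

For \eqref{b1}, comparing targets with cells gives $\nu^*[S(x,u,w)]\le\nu_0[S(x,u,w+C/M)]$. If the $(z,\zeta)$-component of $u$ has norm at least $1/2$, the slab meets at most $d-1$ combs, each of mass at most $\mu/(4M^2)$. Otherwise the $s$-component of $u$ exceeds $1/2$ in absolute value, and the slab meets a proportion $O(w+1/M)$ of the teeth of each comb.

For \eqref{b2}, the slab misses the combs, and $\zeta_1$ is uniform under $\nu^*$.

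For \eqref{b3}, integrate along lines parallel to the $s$-axis. On such a line, the targets cut out intervals of $\sigma$-length $2\delta$ whose centers are at least $1$ apart. The lines that meet a target have total $(z,\zeta)$-measure at most $(2\delta)^m$. Thus $\nu^*[\ell_I\in J]\le2^{m+1}\lambda\delta^mW(|J|+2)$.

\medskip\noindent\emph{Step 6: condition \textup{(T1)}.}
Let $x$ be in the test set of an active site $(\sigma_0,Z_0)$, with layer $i$ and band $j$. We show that $x$ is trapped by label $1$, with
\[
t=W(T_i-\kappa/2),\qquad\gamma=\kappa W/2 .
\]
Note that $t\ge\kappa WM^2/2$. Let $A$ be the part of the target on which
\[
|\zeta_1-\zeta_1(x)|\le WM^2,\qquad|\zeta_r-\zeta_r(x)|\le1/M\quad(r=2,3).
\]
Fix $y\in A$. The segment from $y$ to $2x-y$ lies in the cell, and $\|y-x\|=O(1/M)$. By \eqref{b1}, every slab centered at $x$ with $y$ on its boundary has mass at most $CC_0/M\le a$. By \eqref{b2}, the one normal to the $\zeta_1$-axis has mass at most $CC_0WM^2\le t$.

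It remains to treat the slab $S=\{\ell_I\in J\}$, where $J$ is the open interval with endpoints $\ell_I(y)$ and $\ell_I(2x-y)$. Its length is $O(1+\|\theta_I-Z_0\|)$, so
\begin{equation}\label{back}
(\bar\nu+\nu^*)[S]\le CC_0W(1+\|\theta_I-Z_0\|).
\end{equation}
On the cell, $\ell_I=Hj+O(DM^2)$. For large $H_0$, we thus have $J\subset Hj+[-H/4,H/4]$. By (C1), $S$ receives mass from $\nu^c$ only through the barriers of $I$ at a single site. If it meets no barrier, \eqref{back} gives $\nu[S]\le CC_0WM\le t$.

Suppose that $S$ meets a barrier of $I$ at a site $(\sigma_1,Z_1)$, with layer $i_1$ and band $j_1$. Then some point of the cell satisfies
\[
\sigma=\sigma_1+\theta_I'(Z-Z_1)+O(1),\qquad\text{where }\|\theta_I-Z_1\|_\infty\le2 .
\]
We evaluate $\sigma-\frac12\|Z\|^2$ at this point in two ways. On the cell, it equals $Di+Hj+O(1)$. By the last display, it also equals
\[
Di_1+Hj_1-\tfrac12\|Z-Z_1\|^2+(\theta_I-Z_1)'(Z-Z_1)+O(1).
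\]
With $e=\|Z_1-Z_0\|$, we obtain
\[
D(i_1-i)+H(j_1-j)=\tfrac12e^2+O(1+e).
\]
Since $e=O(M)$ and $H_0$ is large, $j_1=j$. There are now two cases.

If $e>0$, then $e\ge D$. For large $D$ this gives $D(i_1-i)\ge e^2/4$, so $i_1-i\ge e/4\ge1$. Hence $1+\|\theta_I-Z_0\|\le C(i_1-i)$, and (C2) and \eqref{back} give
\[
\nu[S]\le WT_i-(\kappa-CC_0)W(i_1-i)\le t .
\]
In words, the barriers of other sites that cross the cell belong to higher layers, and they are light enough to compensate for the width of the slab.

If $e=0$, then $D|i_1-i|=O(1)$, so the two sites coincide. The endpoint $\ell_I(y)$ of $J$ lies between the two barriers, and $S$ meets only one of them. Hence $\nu[S]\le WT_i/2+CC_0W\le t$. This proves (T1).

\medskip\noindent\emph{Step 7: conditions \textup{(T2)} and \textup{(T3)}.}
Let $(\tilde\sigma,\tilde Z)$ now denote the local coordinates of $x$, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Define vectors in $[-2,2]^m$ by
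\[
\omega_1=\frac{\tilde\sigma}{\tilde Z_1}e_1,\qquad
\omega_r=e_r+\frac{\tilde\sigma-\tilde Z_r}{\tilde Z_1}e_1\quad(2\le r\le m),\qquad
\omega_0=\omega_1+e_1 .
\]
Then $\omega_r'\tilde Z=\tilde\sigma$ for $r\ge1$, and the matrix with rows $(1,-\omega_r')$, $0\le r\le m$, has determinant $\pm1$. Choose sets $I_r$ attached to the class of our site with $\|\theta_{I_r}-Z_0-\omega_r\|_\infty\le\delta$, and let $\phi_r$ be the corresponding values of $\phi$. Consider the slabs
\[
S_r=\bigl\{|\ell_{I_r}-\ell_{I_r}(x)|<|\ell_{I_r}(x)-\phi_r|+5d\delta\bigr\},\qquad0\le r\le m .
\]
Each contains both barriers of $I_r$, so it has mass at least $WT_i=t+\gamma$. Add the slab centered at $x$ that is normal to the $\zeta_1$-axis and has half-width $WT_i$. Its $\nu_0$-mass is $2WT_i$. Add also the slabs normal to the $\zeta_2$- and $\zeta_3$-axes with half-width $b$. Their $\nu_0$-mass is $2b\ge b+t+\gamma$. This gives (T2).

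By \eqref{local}, $|\ell_{I_r}(x)-\phi_r|$ is $O(\delta)$ for $r\ge1$ and $O(1)$ for $r=0$. For small $\delta$, the forms $\ell_{I_0},\dots,\ell_{I_m}$ have determinant at least $1/2$ in absolute value in the variables $(\sigma,Z)$. So the normals of our $d$ slabs span $\R^d$, and each $\zeta$-section of $\bigcap_rS_r$ has $(\sigma,Z)$-volume $O(\delta^m)$. Since $T_i\le2\kappa M^2$ and $b\le C\kappa/M$, the intersection $B$ of all $d$ slabs satisfies
\[
\nu_0[B]\le C\delta^mWM^{-m}\cdot\kappa WM^2\cdot(\kappa/M)^2=C\kappa^3\delta^mW^2M^{-m}\le\beta/8 ,
\]
by \eqref{W} and the choice of $\lambda$. On the other hand,
\[
\nu^*[A]\ge\lambda\delta^mWM^{-m}\cdot WM^2\cdot M^{-2}=4\beta .
\]
This is (T3).

All points of the test sets are thus trapped by label $1$, and $\gamma\sqrt n\to\infty$. The mass of $\nu+\alpha$ lies in $[1,2]$. By Lemma~\ref{trap} and Fatou's lemma, $L_n(Q_R)\ge c'_d/4$ for large $n$ and then large $R$. Take $c_d=c'_d/4$, and let $h$ be the density of $\nu^*+\nu^c+\alpha_R$.
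\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Assume $\varepsilon\le1/2$, let $q_i\ge1$ increase strictly to $d-3$, and put $n_0=1$. Lemma~\ref{perturb} gives, successively, integers $n_i>n_{i-1}$ and bounded, compactly supported $h_i\ge0$ with
\[
\|h_i\|_1+\|h_i\|_{q_i}\le\varepsilon2^{-i}/n_{i-1},\qquad L_{n_i}\bigl(Q(h_1+\dots+h_i)\bigr)\ge c_d .
\]
Let $h=\sum_ih_i$ and $Q=Q(h)$. Then $0<\Prob[Y=1]\le\varepsilon$. For $1\le p<d-3$ and large $i$, we have $\|h_i\|_p\le\max(\|h_i\|_1,\|h_i\|_{q_i})$, so $h\in L^p$. The total variation distance between $Q$ and $Q(h_1+\dots+h_i)$ is at most $2^{-i}/n_i$. Hence $L_{n_i}(Q)\ge c_d-(n_i+1)2^{-i}/n_i$, which tends to $c_d$.
\end{proof}

We turn to the positive results. They rest on a maximal inequality that holds for every sample, with constants free of $n$. For $0\le\delta<1$, put
\[
\mathcal M_\delta h(x)=\max_j\frac1{\vol C_j(x)}\int_{x+(1-\delta)C_j(x)}|h|,
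\]
where the maximum is over those $j\le n$ for which $C_j(x)$ is nonempty, and is zero if there are none.

\begin{lemma}\label{maximal}
For all $\lambda>0$, $0<\delta<1$ and $p>d+1$,
\[
\vol\{\mathcal M_\delta h>\lambda\}\le(3/\delta)^d\lambda^{-1}\|h\|_1,\qquad
\vol\{\mathcal M_0h>\lambda\}\le C_{d,p}\lambda^{-p}\|h\|_p^p .
\]
\end{lemma}

\begin{proof}
For each $x$ with $\mathcal M_\delta h(x)>\lambda$, choose a maximizing index $j(x)$ and put $K_x=x+(1-\delta)C_{j(x)}(x)$. Select a maximal disjoint family among the $K_x$ with $j(x)=n$. Extend it maximally with those having $j(x)=n-1$, and so on. The selected sets are open and disjoint, hence countably many.

Each $K_x$ meets a selected $K_{\bar x}$ with $\bar\jmath=j(\bar x)\ge j(x)=j$, say at $y$. By \eqref{macbeath},
\[
C_j(x)\subset\delta^{-1}C_j(y)\subset\delta^{-1}C_{\bar\jmath}(y)\subset2\delta^{-1}C_{\bar\jmath}(\bar x).
\]
Thus $x\in\bar x+3\delta^{-1}C_{\bar\jmath}(\bar x)$. Since $\vol C_{\bar\jmath}(\bar x)<\lambda^{-1}\int_{K_{\bar x}}|h|$, summing over the selected sets gives the first inequality.

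For the second, fix $0<\gamma<(p-d-1)/p$. For $r\ge1$, put $\lambda_r=c\lambda2^{-\gamma r}$, with $c$ chosen so that $\sum_r\lambda_r=\lambda/2$. Put also $\Lambda_r=2^r\lambda_r/d$ and $h_r=|h|\,\mathbb I[|h|>\Lambda_r]$. Split a region $x+C_j(x)$ into the shells between its dilates by $1-2^{1-r}$ and $1-2^{-r}$. The $r$th shell has volume at most $d2^{-r}\vol C_j(x)$, and $|h|\le\Lambda_r+h_r$ on it. Therefore
\[
\mathcal M_0h\le\lambda/2+\sum_r\mathcal M_{2^{-r}}h_r .
\]
By the first inequality and $\|h_r\|_1\le\Lambda_r^{1-p}\|h\|_p^p$,
\[
\vol\{\mathcal M_0h>\lambda\}\le\sum_r\frac{(3\cdot2^r)^d}{\lambda_r}\|h_r\|_1
\le C\lambda^{-p}\|h\|_p^p\sum_r2^{r(d+1-p+\gamma p)} ,
\]
and the last series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
By Lemma~\ref{shrink} and Fubini's theorem, almost every sample sequence is such that $V_n(x)$ shrinks to $x$ for $P$-almost all $x$. Fix such a sequence.

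Let $g\in L^p$ with $p>d+1$, and let $g_n(x)$ be the Lebesgue average of $g$ over $V_n(x)$. If $\varphi$ is continuous with compact support and $V_n(x)$ is bounded, then
\[
|g_n(x)-g(x)|\le\mathcal M_0(g-\varphi)(x)+|g-\varphi|(x)+\sup_{y\in V_n(x)}|\varphi(y)-\varphi(x)| .
\]
The last term tends to zero $P$-almost everywhere. When $\|g-\varphi\|_p$ is small, Lemma~\ref{maximal} makes the other two terms small outside a set of small volume, uniformly in $n$. As $P$ is absolutely continuous, $g_n\to g$ in $P$-measure.

Up to a $P$-null set, $\R^d$ is covered by countably many open balls $B$, on each of which $f^p$ is integrable for some $p>d+1$. Apply the preceding argument to $f\,\mathbb I_B$ and $\eta f\,\mathbb I_B$. Since $f>0$ $P$-almost everywhere, $\eta[V_n(x)]\to\eta(x)$ in $P$-measure on each $B$. Hence
\[
\int|\eta[V_n(x)]-\eta(x)|\,P(dx)\to0\qquad\text{almost surely}.
\]

By Proposition~\ref{conc}, the expectation of $P[\{x:|\hat\eta^{(n)}(x)-\eta[V_n(x)]|>\varepsilon\}]$ tends to zero for each $\varepsilon>0$. It is summable in $n$ if $k_n/\log n\to\infty$. This gives both convergence statements. Finally, the excess risk of a plug-in rule given the sample is at most $2\int|\hat\eta^{(n)}-\eta|\,dP$; see \cite{DGL}, Corollary~6.1.
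\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $\tilde V_n(x)$ be the core used by $\tilde m^{(n)}(x)$, and let $\tilde\eta^{(n)}(x)$ be the average label in it. In Lemma~\ref{markov}, condition on the observations outside $I$, on $E_I$, and on which observations fall in the core of $V_I$. Their labels are then independent, with mean equal to $\eta[\,\cdot\,]$ evaluated at that core. Since $\sum_I\Prob[E_I]\le n$, Hoeffding's inequality gives
\[
\Prob\bigl[\,|\tilde\eta^{(n)}(x)-\eta[\tilde V_n(x)]|>\varepsilon\bigr]\le2ne^{-2k_n\varepsilon^2},
\]
which is summable. The Lebesgue average of $|h|$ over the core of a bounded region is at most $2^d\mathcal M_{1/2}h(x)$. We can therefore repeat the proof of Theorem~\ref{positive} with $p=1$, using the first inequality of Lemma~\ref{maximal} and the integrable functions $f$ and $\eta f$.
\end{proof}

\end{document}
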